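\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ac}{\mathrm{ac}}

\title[Absolute continuity of mixed convolution powers]{Absolute continuity of mixed convolution powers:\\ beyond an example of Connolly and Williamson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a signed measure $\mu$ on the circle such that $\mu*\tilde\mu$ is absolutely continuous but no convolution power of $\mu$ is. More generally, we determine all possible patterns of absolute continuity among the convolution products of finitely many signed measures and their adjoints.
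\end{abstract}

\maketitle

\section{Introduction}

\subsection{Autocorrelations and convolution powers}
By a \emph{measure} we mean a finite complex Borel measure on $\T:=\R/\Z$. The \emph{adjoint} of a measure $\mu$ is given by
$$\tilde\mu(E):=\overline{\mu(-E)},$$
so the Fourier coefficients of $\tilde\mu$ are the complex conjugates of those of $\mu$. We call $\mu*\tilde\mu$ the \emph{autocorrelation} of $\mu$, and we write
$$\mu^k:=\underbrace{\mu*\cdots*\mu}_{k}$$
for its convolution powers (with $\mu^0:=\delta_0$).

The Fourier coefficients of $\mu^2$ and $\mu*\tilde\mu$ have the same moduli, so smoothness of the autocorrelation tends to pass to the powers. Suppose, for instance, that $\mu*\tilde\mu$ has a density in $L^p$ for some $1<p\leq 2$. The Hausdorff--Young inequality then shows that $\mu^k$ has a density in $L^2$ for all $k\geq p/(p-1)$.

This argument says nothing at $p=1$, and in 1974 Connolly and Williamson~\cite{cw} constructed a measure whose autocorrelation is absolutely continuous and whose square is singular. In their example, however, absolute continuity is only postponed. They showed that the sixth power is absolutely continuous, and Ludvik~\cite{ludvik} showed that the cube already is. This leaves the following question.
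\begin{center}
\emph{If $\mu*\tilde\mu$ is absolutely continuous, must some power of $\mu$ be absolutely continuous?}
\end{center}
We are not aware of an earlier example with absolutely continuous autocorrelation in which even the cube fails to be absolutely continuous. Our first result answers the question in the negative.

\begin{theorem}\label{thm:main}
There is a real measure $\mu$ such that $\mu*\tilde\mu$ is absolutely continuous and no convolution power of $\mu$ is absolutely continuous. For any prescribed $k$, one can also arrange that $\mu,\mu^2,\ldots,\mu^k$ are singular.
\end{theorem}

By the preceding discussion, the density of $\mu*\tilde\mu$ cannot be taken in $L^p$ for any $p>1$. We stress that our measure takes both signs, whereas that of Connolly and Williamson is positive. Cancellation is essential to our construction, and we do not settle the question for positive measures.

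\subsection{Mixed products of several measures}
Theorem~\ref{thm:main} is one instance of a complete classification. Let $\bm\mu=(\mu_1,\ldots,\mu_d)$ be a tuple of measures. For $a=(s,t)\in\Z_{\geq0}^d\times\Z_{\geq0}^d$, set
$$\bm\mu^a:=\mu_1^{s_1}*\tilde\mu_1^{t_1}*\cdots*\mu_d^{s_d}*\tilde\mu_d^{t_d},\qquad a^\dagger:=(t,s),\qquad |a|:=\sum_{h=1}^d(s_h+t_h).$$
We order these exponents coordinatewise. The set $U$ of exponents $a$ for which $\bm\mu^a$ is absolutely continuous has three evident properties:
\begin{itemize}
\item $0\notin U$, since $\bm\mu^0=\delta_0$;
\item if $a\in U$ then $a^\dagger\in U$, since $\bm\mu^{a^\dagger}$ is the adjoint of $\bm\mu^a$;
\item if $a\in U$ and $b\geq a$ then $b\in U$, since the absolutely continuous measures form an ideal.
\end{itemize}
Call a set $U$ with these properties \emph{admissible}. Our second result says that there are no further constraints.

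\begin{theorem}\label{thm:general}
Let $U\subseteq\Z_{\geq0}^d\times\Z_{\geq0}^d$ be admissible, and let $k\in\N$. Then there are real measures $\mu_1,\ldots,\mu_d$ such that $\bm\mu^a$ is absolutely continuous if and only if $a\in U$, and such that $\bm\mu^a$ is singular whenever $a\notin U$ and $|a|\leq k$.
\end{theorem}

In particular, for a single measure, absolute continuity of $\mu^s*\tilde\mu^t$ forces absolute continuity of $\mu^u*\tilde\mu^v$ exactly when $(s,t)\leq(u,v)$ or $(s,t)\leq(v,u)$. For example, $\mu^{10}$ can be absolutely continuous while $\mu^9*\tilde\mu^9$ is singular and nonzero. Both theorems also hold on $\R$, as we explain at the end of the paper.

\subsection{Relation to prior work}
The analogous question for sets has long been settled. Following work of Jackson, Williamson, and Woodall~\cite{jww} and of Connolly~\cite{connolly} on small values of $k$, Haight~\cite{haight} constructed a set $E\subseteq\R$ such that $E-E=\R$ and every $k$-fold sumset of $E$ is null. Ruzsa~\cite{ruzsa} reworked the underlying construction in cyclic groups. Kravitz~\cite{kravitz} extended it to show that $|sA-tA|\leq|uA-vA|$ holds for all finite $A\subseteq\Z$ exactly when $(s,t)\leq(u,v)$ or $(s,t)\leq(v,u)$.

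These results do not transfer directly to measures. A difference set can be large because of a tiny proportion of the pairs of elements, whereas an absolutely continuous autocorrelation requires control of almost all pairs. We do use one device from \cite{haight,ruzsa,kravitz} in Lemma~\ref{lem:block}: a sumset is kept small by giving each possible pattern of summands its own prime coordinate, in which the sum vanishes.

Our other tools are classical. Generalized Riesz products are a standard source of singular measures (see~\cite{gm}), and singular measures with absolutely continuous squares are well known (see~\cite{hz}). The idea of distinguishing $\mu^2$ from $\mu*\tilde\mu$ through the cancellation in $(x+iy)(x-iy)$ is familiar from work on the asymmetry of measure algebras (see~\cite{williamson,gm}). The main new point is that a Vandermonde identity produces enough cancellation to separate $\mu*\tilde\mu$ from arbitrarily high powers.

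\subsection{Open problems}

\subsubsection{Positive measures}
Which admissible sets can be realized by probability measures? We do not know whether there is a probability measure $\mu$ such that $\mu*\tilde\mu$ is absolutely continuous and $\mu^3$ is not.

\subsubsection{All powers singular}
In Theorem~\ref{thm:main}, every power has a nonzero singular part, but we remove the absolutely continuous parts of only finitely many powers. Is there a nonzero measure with absolutely continuous autocorrelation all of whose powers are singular?

\subsubsection{Integrability}
How much better than integrable can the density of $\mu*\tilde\mu$ be, if no power of $\mu$ is absolutely continuous? A first test case is the class $L\log L$.

\subsection{Organization of the paper}
Section~\ref{sec:one} treats a single power of a single complex measure and introduces the lemmas used throughout. In Section~\ref{sec:general} we refine that construction and deduce Theorems~\ref{thm:general} and~\ref{thm:main}.

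We identify integrable functions with absolutely continuous measures, so that $1$ denotes Lebesgue measure. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on functions, and $\mu_{\ac}$ for the absolutely continuous part of $\mu$. The map $\mu\mapsto\mu_{\ac}$ is a linear contraction that commutes with adjoints. For a function $p$, the notation $p\mu$ means pointwise multiplication. The \emph{spectrum} of $\mu$ is the set of $n\in\Z$ with $\hat\mu(n)\neq0$.

\section{One power at a time}\label{sec:one}

In this section we prove the following weak form of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:one}
For every $k\in\N$, there is a measure $\mu$ such that $\mu*\tilde\mu$ is absolutely continuous and $\mu^k$ is not.
\end{proposition}

We will build self-adjoint probability measures $\omega_1,\ldots,\omega_m$ such that each $\omega_j^2$ is absolutely continuous, while every product of distinct $\omega_j$'s is singular. The singular part of a polynomial in these measures can then be read off from its squarefree monomials. This turns the proposition into a question about polynomials, which we answer first.

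For a complex polynomial $P$, let $\bar P$ be obtained by conjugating the coefficients, and let $|P|$ be the sum of the moduli of the coefficients. Write $P\equiv0$ if $P$ has no squarefree monomial, that is, if $P$ lies in the ideal generated by the squares of the variables. Finally, let
$$\tau(P):=\text{the sum of the coefficients of the squarefree monomials of }P.$$
Note that $\tau(PQ)=\tau(P)\tau(Q)$ when $P$ and $Q$ involve disjoint sets of variables.

\begin{lemma}\label{lem:algebra}
For every $k\in\N$, there is a polynomial $G$ with zero constant term such that
$$G\bar G\equiv0\quad\text{and}\quad\tau(G^k)=1.$$
\end{lemma}

\begin{proof}
Set $r:=2k$ and $N:=r^2+r-1$. Let $V(x):=\prod_{1\leq i<j\leq r}(x_i-x_j)$, and let $H(x)$ be the sum of all monomials of degree $r^2$ in $x_1,\ldots,x_r$. Comparing the coefficients of $z^{r^2}$ in the partial fraction expansion
$$\prod_{i=1}^r\frac1{1-x_iz}=\sum_{i=1}^r\frac{x_i^{r-1}}{\prod_{j\neq i}(x_i-x_j)}\cdot\frac1{1-x_iz}$$
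gives the classical identity $H=\sum_i x_i^N/\prod_{j\neq i}(x_i-x_j)$. Each denominator divides $V$, so
\begin{equation}\label{eq:VH}
VH\in(x_1^N,\ldots,x_r^N).
\end{equation}

For $w\in\CC^r$ with $|w_1|=\cdots=|w_r|=1$, write $wx:=(w_1x_1,\ldots,w_rx_r)$ and define
$$G_w(x):=V(wx)H(\bar wx).$$
The polynomials $V$ and $H$ have real coefficients, so \eqref{eq:VH} gives
\begin{equation}\label{eq:GG}
G_w\overline{G_w}=(VH)(wx)\cdot(VH)(\bar wx)\in(x_1^N,\ldots,x_r^N).
\end{equation}

Set $\alpha:=k(r-1,r-2,\ldots,0)$, $\beta:=(kr,\ldots,kr)$, and $\gamma:=\alpha+\beta$. The monomial $x^\alpha$ has coefficient $1$ in $V^k$, and $x^\beta$ has positive coefficient in $H^k$. Also $\gamma_i<2kr=r^2\leq N$ for all $i$. The coefficient of $x^\gamma$ in $G_w^k$ is
$$c(w):=\sum_{\alpha'\leq\gamma}\bigl([x^{\alpha'}]V^k\bigr)\bigl([x^{\gamma-\alpha'}]H^k\bigr)\,w^{2\alpha'-\gamma}.$$
Distinct $\alpha'$ contribute distinct monomials in $w$, and the term $\alpha'=\alpha$ is nonzero. Thus $c$ is a nonzero Laurent polynomial, and we can fix $w$ on the unit torus with $c(w)\neq0$.

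Now substitute $x_i:=\xi_{i,1}+\cdots+\xi_{i,\gamma_i}$, where the $\xi_{i,j}$ are distinct variables, and let $G$ be the image of $G_w$. After this substitution we have $x_i^{\gamma_i+1}\equiv0$, so \eqref{eq:GG} gives $G\bar G\equiv0$. Since $G_w^k$ is homogeneous of degree $\gamma_1+\cdots+\gamma_r$, its only monomial that can produce a squarefree term is $x^\gamma$. Hence
$$\tau(G^k)=c(w)\,\gamma_1!\cdots\gamma_r!\neq0.$$
Multiplying $G$ by a suitable scalar completes the proof.
\end{proof}

Next we construct approximate versions of the $\omega_j$'s at a single scale.

\begin{lemma}\label{lem:block}
Let $m\in\N$ and $0<\varepsilon<1$. There are even, nonnegative trigonometric polynomials $K_1,\ldots,K_m$ of integral $1$, and a trigonometric polynomial $T$ with $0\leq T\leq1$, such that
$$\|K_j*K_j-1\|\leq\varepsilon,\qquad\int_\T T\leq\varepsilon,\qquad\int_\T(1-T)K_S\leq\varepsilon$$
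for all $j\in[m]$ and all nonempty $S\subseteq[m]$. Here $K_S$ is the convolution of the $K_j$ with $j\in S$.
\end{lemma}

\begin{proof}
Fix an integer $L\geq2/\varepsilon$, and set $R:=m^2/\varepsilon$. Choose distinct primes $p_t$, indexed by the tuples $t\in[L]^m$, with $\sum_tp_t^{-1}\leq\varepsilon/(2R)$. Let $q$ be their product, and let $\Gamma$ be the subgroup of $\T$ of order $q$. Fix an identification
$$\Gamma\cong\prod_{t\in[L]^m}\Z/p_t\Z.$$
For $j\in[m]$ and $\ell\in[L]$, define the subgroup
$$\Gamma_{j,\ell}:=\{x\in\Gamma: x_t=0\text{ for all }t\text{ with }t_j=\ell\}.$$
Let $\sigma_j$ be the average over $\ell\in[L]$ of the uniform probability measures on the $\Gamma_{j,\ell}$. We take $K_j:=\sigma_j*F$, where $F$ is the Fej\'er kernel of degree $q-1$.

If $\ell\neq\ell'$, then $\Gamma_{j,\ell}+\Gamma_{j,\ell'}=\Gamma$. So $\|\sigma_j*\sigma_j-u\|\leq2/L$, where $u$ is the uniform probability measure on $\Gamma$. Since $u*F=1$, this gives $\|K_j*K_j-1\|\leq\varepsilon$.

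Now let $S\subseteq[m]$ be nonempty. For any choice of labels $(\ell_j)_{j\in S}$, there is a tuple $t$ with $t_j=\ell_j$ for all $j\in S$, and the $t$-coordinate vanishes on $\sum_{j\in S}\Gamma_{j,\ell_j}$. Therefore the convolution of the $\sigma_j$ with $j\in S$ is supported on the set $B$ of elements of $\Gamma$ with some zero coordinate. We have $|B|\leq q\sum_tp_t^{-1}$, so the set
$$E:=B+[-R/q,R/q]$$
has Lebesgue measure at most $\varepsilon$.

The bound $F(x)\leq1/(4qx^2)$ for $0<|x|\leq1/2$ shows that $F$ has mass at most $m/(2R)$ outside $[-R/(mq),R/(mq)]$. By a union bound, $K_S$ has mass at most $m^2/(2R)=\varepsilon/2$ outside $E$. We may therefore take $T$ to be a Fej\'er mean of $1_E$ of sufficiently large degree.
\end{proof}

We combine infinitely many scales in a Riesz product. For use in Section~\ref{sec:general}, we also keep track of spectra and allow a low-frequency weight $p$. For $I\subseteq\N$, set
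$$\Lambda(I):=\{n\in\Z: r!\leq|n|<(r+1)!\text{ for some }r\in I\}.$$
These sets never contain $0$, and disjoint sets $I$ give disjoint sets $\Lambda(I)$.

\begin{lemma}\label{lem:realize}
Let $m,D\in\N$, let $0<\varepsilon<1$, and let $I\subseteq\N$ be infinite. There is a linear map $P\mapsto\langle P\rangle$, from the polynomials in $\xi_1,\ldots,\xi_m$ with zero constant term to the measures on $\T$, such that the following hold for all such polynomials $P,Q$ and all trigonometric polynomials $p,p'$ of degree at most $D$.
\begin{enumerate}[(a)]
\item We have $(p\langle P\rangle)*(p'\langle Q\rangle)=(p*p')\langle PQ\rangle$, and the adjoint of $p\langle P\rangle$ is $\tilde p\langle\bar P\rangle$.
\item The spectrum of $p\langle P\rangle$ lies in $\Lambda(I)$.
\item We have $\|p\langle P\rangle\|\leq3\|p\|\,|P|$.
\item If $P\equiv0$, then $p\langle P\rangle$ is absolutely continuous.
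\item We have $\|(p\langle P\rangle)_{\ac}+\tau(P)p\|\leq\varepsilon\|p\|\,|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\geq1$, apply Lemma~\ref{lem:block} with error $\varepsilon_i:=2^{-i-1}\varepsilon$ to obtain $K_{1,i},\ldots,K_{m,i}$ and $T_i$. Let $D_i\geq1$ bound their degrees. Set $D_0:=D$ and $N_0:=1$. Successively choose $N_i:=2\cdot r_i!$, with $r_i\in I$ so large that
\begin{equation}\label{eq:growth}
N_i\geq2^{i+4}\sum_{i'<i}D_{i'}N_{i'}\quad\text{and}\quad r_i\geq4D_i.
\end{equation}
Then every integer has at most one representation as a finite sum $\sum_{i\geq0}n_iN_i$ with $|n_i|\leq D_i$.

For nonzero $\alpha\in\Z_{\geq0}^m$, let $Q_{\alpha,i}$ be the convolution product with $\alpha_j$ factors equal to $K_{j,i}$ for each $j$. Consider the partial products
$$\Pi_{\alpha,M}(x):=\prod_{i=1}^MQ_{\alpha,i}(N_ix).$$
By uniqueness of representations, these are probability densities, and each Fourier coefficient is eventually constant in $M$. They therefore converge weakly to a probability measure $\omega_\alpha$. Moreover,
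\begin{equation}\label{eq:fourier}
\widehat{p\omega_\alpha}\Bigl(\sum_{i\geq0}n_iN_i\Bigr)=\hat p(n_0)\prod_{i\geq1}\widehat{Q_{\alpha,i}}(n_i)\qquad(|n_i|\leq D_i),
\end{equation}
and all other Fourier coefficients of $p\omega_\alpha$ vanish. We define
$$\langle\xi^\alpha\rangle:=\omega_\alpha-1$$
and extend linearly. It suffices to check (a)--(e) for monomials.

The Fourier coefficients of $p\langle\xi^\alpha\rangle$ are given by \eqref{eq:fourier}, except that those with $n_1=n_2=\cdots=0$ are replaced by zero. The functions $Q_{\alpha,i}$ have real Fourier coefficients and satisfy $Q_{\alpha,i}*Q_{\beta,i}=Q_{\alpha+\beta,i}$, so (a) follows. If $i\geq1$ is the largest index with $n_i\neq0$, then by \eqref{eq:growth} the corresponding frequency has modulus in
$$[N_i/2,\,2D_iN_i]\subseteq[r_i!,(r_i+1)!).$$
This gives (b).

For the norm estimates, we use the following inequality. If $f$ is a trigonometric polynomial of degree at most $\Delta$, and if $g\in L^1(\T)$ and $N\in\N$, then
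\begin{equation}\label{eq:bernstein}
\int_\T|f(x)g(Nx)|\,dx=\int_0^1|g(y)|\,\frac1N\sum_{j=0}^{N-1}\Bigl|f\Bigl(\frac{y+j}N\Bigr)\Bigr|\,dy\leq\Bigl(1+\frac{2\pi\Delta}N\Bigr)\|f\|\,\|g\|.
\end{equation}
Indeed, the Riemann sum is at most $\|f\|+\|f'\|/N$, and Bernstein's inequality in $L^1$ states that $\|f'\|\leq2\pi\Delta\|f\|$ (see~\cite{zygmund}). Since $\prod_{i\geq1}(1+2\pi\cdot2^{-i-4})<2$, repeated use of \eqref{eq:growth} and \eqref{eq:bernstein} gives
\begin{equation}\label{eq:increments}
\|p\Pi_{\alpha,M}\|\leq2\|p\|\quad\text{and}\quad\|p\Pi_{\alpha,M}-p\Pi_{\alpha,M-1}\|\leq2\|p\|\,\|Q_{\alpha,M}-1\|.
\end{equation}
The first bound yields $\|p\omega_\alpha\|\leq2\|p\|$, and hence (c).

Suppose that $\alpha_j\geq2$ for some $j$. Then $Q_{\alpha,i}-1$ is the convolution of $K_{j,i}*K_{j,i}-1$ with a probability measure, so it has norm at most $\varepsilon_i$. By \eqref{eq:increments}, the functions $p\Pi_{\alpha,M}$ converge in $L^1$. Thus $p\langle\xi^\alpha\rangle$ is absolutely continuous, with norm at most $2\|p\|\sum_i\varepsilon_i=\varepsilon\|p\|$. This proves (d), and also (e) for monomials that are not squarefree.

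Suppose finally that $\xi^\alpha$ is squarefree. Since $T_i$ has degree at most $D_i$, formula \eqref{eq:fourier} and Lemma~\ref{lem:block} give
$$\int_\T\bigl(1-T_i(N_ix)\bigr)\,d\omega_\alpha(x)=\int_\T(1-T_i)Q_{\alpha,i}\leq\varepsilon_i\quad\text{and}\quad\int_\T T_i(N_ix)\,dx\leq\varepsilon_i.$$
The $\varepsilon_i$ are summable. Hence $T_i(N_ix)$ tends to $1$ for $\omega_\alpha$-almost every $x$, and to $0$ for Lebesgue-almost every $x$. So $\omega_\alpha$ is singular and $(p\langle\xi^\alpha\rangle)_{\ac}=-p$, which is the remaining case of (e).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Take $G$ from Lemma~\ref{lem:algebra}, apply Lemma~\ref{lem:realize} with $\varepsilon=1/2$ and $p=1$, and set $\mu:=\langle G\rangle$. By (a) and (d), the measure $\mu*\tilde\mu=\langle G\bar G\rangle$ is absolutely continuous. The measure $\mu^k=\langle G^k\rangle$ has total mass $0$ by (b). By (e), its absolutely continuous part has total mass within $1/2$ of $-1$. So $\mu^k$ is not absolutely continuous.
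\end{proof}

\section{The general setting}\label{sec:general}

We will assemble the measures in Theorem~\ref{thm:general} from the pieces supplied by the next proposition.

\begin{proposition}\label{prop:piece}
For every nonzero $a\in\Z_{\geq0}^d\times\Z_{\geq0}^d$, there is a constant $C_a$ with the following property. Let $f$ be a trigonometric polynomial, with $\tilde f=f$ if $a=a^\dagger$. Let $k\geq|a|$, let $\varepsilon>0$, and let $I\subseteq\N$ be infinite. Then there is a tuple of measures $\bm\eta=(\eta_1,\ldots,\eta_d)$ such that:
\begin{enumerate}[(i)]
\item each $\eta_h$ has spectrum in $\Lambda(I)$ and norm at most $C_a\|f\|^{1/|a|}$;
\item $\bm\eta^b$ is absolutely continuous unless $b\leq a$ or $b\leq a^\dagger$;
\item $\|(\bm\eta^b)_{\ac}-f_b\|\leq\varepsilon$ whenever $0<|b|\leq k$, where $f_a:=f$, $f_{a^\dagger}:=\tilde f$, and $f_b:=0$ for all other $b$.
\end{enumerate}
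\end{proposition}

We first explain how these pieces will be used, then prove the proposition, and finally deduce the two theorems.

\subsection{Overall strategy}
Measures with disjoint spectra do not interact under convolution. Suppose that $\bm\eta_1,\bm\eta_2,\ldots$ are tuples with summable norms, and that the entries of $\bm\eta_i$ have spectra in $\Lambda(I_i)$, where the sets $I_i$ are pairwise disjoint. A measure and its adjoint have the same spectrum, so comparing Fourier coefficients gives
\begin{equation}\label{eq:orthogonal}
\Bigl(\sum_i\bm\eta_i\Bigr)^b=\sum_i\bm\eta_i^b\qquad\text{for all }b\neq0,
\end{equation}
with absolute convergence. We can therefore treat the exponents $a\notin U$ one at a time and add up the results. By (ii), a piece belonging to $a\notin U$ contributes nothing singular at any exponent of $U$.

The remaining task is to remove the absolutely continuous parts of the products that are meant to be singular. At first sight \eqref{eq:orthogonal} seems to prevent this, because a new piece cannot change the old Fourier coefficients. However, the Lebesgue decomposition does not respect spectra. For squarefree $\xi^\alpha$, the measure $p\langle\xi^\alpha\rangle$ has only high frequencies, yet its absolutely continuous part is $-p$. Property (iii) uses this to cancel an unwanted absolutely continuous part at a chosen exponent, while barely disturbing the other products. The bound in (i) lets us repeat such corrections indefinitely.

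\subsection{Proof of Proposition~\ref{prop:piece}}
We start with a refinement of Lemma~\ref{lem:algebra}.

\begin{claim}[isolating the full product]\label{claim:y}
For every $n\in\N$, there are polynomials $y_1,\ldots,y_n$ with zero constant terms such that $y_i^2\equiv0$ and $y_i\bar y_j\equiv0$ for all $i,j\in[n]$, and such that
$$\tau\Bigl(\prod_{i\in S}y_i\Bigr)=\begin{cases}-1,&\text{if }S=[n];\\0,&\text{if }\emptyset\neq S\subsetneq[n].\end{cases}$$
\end{claim}

\begin{proof}
Let $G$ be given by Lemma~\ref{lem:algebra} with $k=n$. Introduce new variables $\zeta_i$ for $i\in[n]$, and $\zeta_i',\zeta_i''$ for $i\in[n-1]$. Set $B_i:=\zeta_i'-\zeta_i''$ for $i\in[n-1]$ and $B_0:=B_n:=1$. Choose $c\in\CC$ with $c^n(-2)^{n-1}=-1$, and define
$$y_i:=c\,G\,\zeta_iB_{i-1}B_i.$$
Then $y_i^2$ is divisible by $\zeta_i^2$, and $y_i\bar y_j$ is divisible by $G\bar G$. Since $\tau$ is multiplicative across disjoint sets of variables,
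$$\tau\Bigl(\prod_{i\in S}y_i\Bigr)=c^{|S|}\,\tau(G^{|S|})\prod_{i=1}^{n-1}\tau\bigl(B_i^{|S\cap\{i,i+1\}|}\bigr).$$
For $i\in[n-1]$ we have $\tau(B_i)=0$ and $\tau(B_i^2)=-2$. So the value at $S=[n]$ is $-1$. Any other nonempty $S$ contains exactly one member of some pair $\{i,i+1\}$, and then the value is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
If $f=0$, take $\bm\eta=0$. Otherwise, write $a=(s,t)$, set $n:=|a|$, and take $y_1,\ldots,y_n$ from Claim~\ref{claim:y}. Set
$$A:=\prod_{h=1}^ds_h!\,t_h!\quad\text{and}\quad g:=\begin{cases}f/A,&\text{if }a\neq a^\dagger;\\ f/(2A),&\text{if }a=a^\dagger.\end{cases}$$
Let $W$ be a de la Vall\'ee Poussin kernel with $\hat W=1$ on the spectrum of $f$. This is a trigonometric polynomial with $\|W\|\leq3$. With $\theta:=\|f\|^{1/n}$, define
$$p_1:=\theta^{1-n}g,\qquad p_2:=\cdots:=p_n:=\theta W.$$
Then $p_1*\cdots*p_n=g$ and $\|p_i\|\leq3\theta$ for all $i$.

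Apply Lemma~\ref{lem:realize} to the variables of the $y_i$, with the given set $I$, a bound $D$ for the degrees of the $p_i$, and an error $\varepsilon'$ to be chosen at the end. Set $\lambda_i:=p_i\langle y_i\rangle$. Partition $[n]$ into (possibly empty) sets $X_1,Y_1,\ldots,X_d,Y_d$ with $|X_h|=s_h$ and $|Y_h|=t_h$, and define
$$\eta_h:=\sum_{i\in X_h}\lambda_i+\sum_{i\in Y_h}\tilde\lambda_i,\qquad\text{so that}\qquad\tilde\eta_h=\sum_{i\in Y_h}\lambda_i+\sum_{i\in X_h}\tilde\lambda_i.$$
Parts (a)--(c) of Lemma~\ref{lem:realize} give (i), with $C_a:=9\sum_i|y_i|$.

Let $b=(u,v)\neq0$, and expand $\bm\eta^b$ into a sum of convolution products of the $\lambda_i$ and $\tilde\lambda_i$, which we call \emph{words}. By Lemma~\ref{lem:realize}(a), each word has the form $p\langle P\rangle$. Here $p$ is the corresponding convolution of the $p_i$ and $\tilde p_i$, and $P$ is the corresponding product of the $y_i$ and $\bar y_i$. By Claim~\ref{claim:y}, we have $P\equiv0$ unless the word is of one of the following two kinds.
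\begin{itemize}
\item It is a product of distinct $\lambda_i$'s. Such a word uses $u_h$ indices from $X_h$ and $v_h$ indices from $Y_h$ for each $h$, so $b\leq a$. It uses all $n$ indices exactly when $b=a$, and in that case there are $A$ such words.
\item It is a product of distinct $\tilde\lambda_i$'s. Such a word uses $u_h$ indices from $Y_h$ and $v_h$ indices from $X_h$ for each $h$, so $b\leq a^\dagger$. It uses all $n$ indices exactly when $b=a^\dagger$, and in that case there are $A$ such words.
\end{itemize}
Property (ii) now follows from Lemma~\ref{lem:realize}(d).

By Lemma~\ref{lem:realize}(e), the absolutely continuous part of a word is within $\varepsilon'\|p\|\,|P|$ of $-\tau(P)p$. By Claim~\ref{claim:y}, the latter function is $g$ for a word of the first kind using all indices, $\tilde g$ for a word of the second kind using all indices, and $0$ for every other word. Its sum over the words of $\bm\eta^b$ is therefore $f_b$. (When $b=a=a^\dagger$, the sum is $Ag+A\tilde g=f$.) There are finitely many words with $|b|\leq k$, and their data $p,P$ do not depend on $\varepsilon'$. So (iii) holds once $\varepsilon'$ is small enough.
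\end{proof}

\subsection{Deduction of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We will apply Proposition~\ref{prop:piece} countably many times. We reserve in advance pairwise disjoint infinite sets $I\subseteq\N$, one for each application, so that \eqref{eq:orthogonal} is always available. Every application will use an exponent $a\notin U$. Since $U$ is admissible, no $b\in U$ satisfies $b\leq a$ or $b\leq a^\dagger$. By (ii) and \eqref{eq:orthogonal}, every absolutely convergent sum $\bm\mu$ of real multiples of our pieces therefore has $\bm\mu^b$ absolutely continuous for all $b\in U$.

\smallskip
{\bf Creating singular parts.}
For each nonzero $a\notin U$, apply Proposition~\ref{prop:piece} with $f=1$, $\varepsilon=1/2$, and $|a|$ in place of $k$, to obtain $\bm\eta_a$. The measure $\bm\eta_a^a$ has total mass $0$ by (i), and its absolutely continuous part has total mass within $1/2$ of $1$ by (iii). So its singular part is nonzero.

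Choose $\delta_a>0$ such that the tuples $\delta_a\bm\eta_a$ have summable norms. Let the numbers $\theta_a\in[0,\delta_a]$ be independent and uniformly distributed, and set
$$\bm\mu_0:=\sum_{a\notin U,\ a\neq0}\theta_a\bm\eta_a.$$
For nonzero $b\notin U$ we have $\bm\mu_0^b=\sum_a\theta_a^{|b|}\bm\eta_a^b$. Once the $\theta_a$ with $a\neq b$ are fixed, the singular part of this measure vanishes for at most one value of $\theta_b$. There are countably many $b$, so we can fix the $\theta_a$ such that $\bm\mu_0^b$ fails to be absolutely continuous for every $b\notin U$.

\smallskip
{\bf Removing absolutely continuous parts.}
Let $\Sigma:=\{a\notin U:0<|a|\leq k\}$. If $\Sigma$ is empty, set $\bm\mu:=\bm\mu_0$ and go to the next step. Otherwise, define
$$\mathcal E(\bm\mu):=\max_{a\in\Sigma}\|(\bm\mu^a)_{\ac}\|.$$
We construct tuples $\bm\mu_1,\bm\mu_2,\ldots$ with $\mathcal E(\bm\mu_j)\leq2^{-j}$ for all $j\geq1$.

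Given $\bm\mu_j$ with $j\geq0$, set $\varepsilon:=2^{-j-1}/(|\Sigma|+1)$. For one representative $a$ of each pair $\{a,a^\dagger\}\subseteq\Sigma$, let $f$ be a Fej\'er mean of $-(\bm\mu_j^a)_{\ac}$ such that
$$\|f+(\bm\mu_j^a)_{\ac}\|\leq\varepsilon.$$
Taking adjoints gives $\|\tilde f+(\bm\mu_j^{a^\dagger})_{\ac}\|\leq\varepsilon$. We also have $\|f\|\leq\mathcal E(\bm\mu_j)$, and $\tilde f=f$ if $a=a^\dagger$. Apply Proposition~\ref{prop:piece} to $a,f,k,\varepsilon$, and obtain $\bm\mu_{j+1}$ by adding all of the resulting pieces to $\bm\mu_j$. By (iii) and \eqref{eq:orthogonal},
$$\mathcal E(\bm\mu_{j+1})\leq(|\Sigma|+1)\varepsilon=2^{-j-1}.$$

For $j\geq1$, property (i) shows that each entry of $\bm\mu_{j+1}-\bm\mu_j$ has norm at most $2^{-j/k}\sum_{a\in\Sigma}C_a$. Hence the $\bm\mu_j$ converge in norm to a tuple $\bm\mu$, and $\mathcal E(\bm\mu)=0$ by continuity.

Let $b\notin U$. If $b=0$, then $\bm\mu^b=\delta_0$ is singular and nonzero. If $b\in\Sigma$, then $\bm\mu^b$ is singular. It is also nonzero, because it is the sum of $\bm\mu_0^b\neq0$ and a measure whose spectrum is disjoint from that of $\bm\mu_0^b$. If $|b|>k$, then by (ii) each piece added in this step contributes an absolutely continuous measure to $\bm\mu^b$. So $\bm\mu^b$ has the same nonzero singular part as $\bm\mu_0^b$. This proves the theorem with complex measures.

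\smallskip
{\bf Making the measures real.}
For a measure $\mu$, let $\mu'$ be the measure that is invariant under translation by $1/3$ and whose image under $x\mapsto3x$ is $\mu$. Define the real measure
$$\Phi(\mu):=2\operatorname{Re}\bigl(e^{2\pi ix}\mu'\bigr).$$
Its Fourier coefficients at $3n+1$, $-3n-1$, and $3n$ are $\hat\mu(n)$, $\overline{\hat\mu(n)}$, and $0$, respectively. Thus $\Phi$ is additive and injective, and it respects convolutions and adjoints. It sends absolutely continuous measures to absolutely continuous measures and singular measures to singular measures. By injectivity, it also preserves the property of having a nonzero singular part. So $(\Phi(\mu_1),\ldots,\Phi(\mu_d))$ has all of the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $d=1$ and $U=\{(s,t):s,t\geq1\}$.
\end{proof}

We close by transferring the theorems to the real line. Let $\phi$ be an even, strictly positive Schwartz function on $\R$ whose Fourier transform is supported in $[-1/3,1/3]$. For a measure $\mu$ on $\T$, let $\mu^\circ$ be its periodic extension to $\R$. The finite measure $\phi\mu^\circ$ has Fourier transform $\sum_n\hat\mu(n)\hat\phi(\cdot-n)$, and the summands have disjoint supports. Hence
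$$(\phi\mu_1^\circ,\ldots,\phi\mu_d^\circ)^b=\phi_{|b|}\,(\bm\mu^b)^\circ\qquad\text{for all }b\neq0,$$
where $\phi_{|b|}$ is the $|b|$-fold convolution of $\phi$. Since $\phi_{|b|}$ is strictly positive, this measure is absolutely continuous, or singular, exactly when $\bm\mu^b$ is.

\end{document}
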